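# The master tail bound for random matrices by one contour shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tropp's master tail bound for sums of independent random matrices is normally deduced from Lieb's concavity theorem. We prove it from scratch, at full strength, in under a page. The proof shifts the line of integration in one scalar integral. The only trace inequality it needs, apart from positivity of the trace, is $2\operatorname{Re}\operatorname{tr}PQ\le \operatorname{tr}P^*P+\operatorname{tr}Q^*Q$. Lieb's theorem comes out as a special case.

## 1. The theorem and earlier proofs

Matrices are complex and $d\times d$ unless stated otherwise. We write $\preceq$ for the semidefinite order, $\|A\|$ for the operator norm, and $\|A\|_F^2=\operatorname{tr}A^*A$.

**Theorem 1.** *Let $X_1,\dots,X_n$ be independent random Hermitian matrices. Let $B_1,\dots,B_n$ be fixed Hermitian matrices with $\mathbb E\,e^{X_k}\preceq e^{B_k}$ for each $k$. Then*

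$$
\mathbb E\operatorname{tr}\exp\Big(\sum_k X_k\Big)\le\operatorname{tr}\exp\Big(\sum_k B_k\Big).
$$

The case $B_k=\log\mathbb E\,e^{X_k}$ is Tropp's subadditivity of matrix cumulant generating functions [T12a, Lemma 3.4]. It yields the main theorem of that paper [T12a, Theorem 3.6].

**Theorem 2 (master tail bound).** *For independent random Hermitian matrices $X_1,\dots,X_n$ and all $t\in\mathbb R$,*

$$
\mathbb P\Big\{\lambda_{\max}\Big(\sum_kX_k\Big)\ge t\Big\}\le\inf_{\theta>0}\;e^{-\theta t}\operatorname{tr}\exp\Big(\sum_k\log\mathbb E\,e^{\theta X_k}\Big).
$$

*The infimum runs over those $\theta$ for which the expectations exist.*

### Earlier work

**The standard route.** Tropp uses Lieb's theorem that $A\mapsto\operatorname{tr}\exp(H+\log A)$ is concave on positive definite matrices for each Hermitian $H$ [L73, Theorem 6]. Lieb derived this from another deep concavity theorem, and Epstein [Ep73] proved it with Herglotz functions.

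The simplest proof of Lieb's theorem that I know in the literature is Tropp's [T12b]. Following Carlen and Lieb, it uses a variational formula to reduce the problem to Lindblad's joint convexity of quantum relative entropy. Joint convexity then needs its own proof, and short ones are due to Ruskai [R06] and Effros [Ef09]. The complete route fills Chapter 8 of [T15]. Tropp's 2026 survey [T26, §2.3] still rests the subadditivity rule on Lieb's theorem and refers to that chapter.

**Routes that avoid Lieb's theorem.** Ahlswede and Winter [AW02], who introduced the matrix Laplace transform method, and Oliveira [O10] use the Golden–Thompson inequality. Mackey et al. [M+14] use exchangeable pairs. These papers obtain weaker bounds or particular consequences of Theorem 2, but not the theorem itself.

**Interpolation.** Sutter, Berta and Tomamichel [SBT17, Corollary 3.3] proved a Golden–Thompson inequality for many matrices. Inequality (3) below is a weak form of their result. They use the Stein–Hirschman interpolation theorem for Schatten norms and the Lie–Trotter formula. Garg et al. [G+18] applied a variant to matrix concentration on expanders.

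The closest work in technique is by Yang [Y26]. He applies the Poisson formula for a strip to a scalar trace function and differentiates at the boundary. This gives an exact formula for the loss of relative entropy under a quantum channel. The two kernels in (2) below, and the expansion of squares on the two boundary lines, also appear there.

### What is new

The theorems are Tropp's. The contribution is the proof, which to my knowledge is new. It rests on two choices.

1. We write down a single product $F(z)$ of exponentials whose mean square is bounded directly by independence. No concavity statement is needed.
2. We compare $F(z)$ with $e^{zS}$, where $S=\sum_kX_k$, through a scalar function with a *double zero* at the origin. This function can be divided by $\sin^2\pi z$. One contour shift then replaces the interpolation theorem or Poisson formula, together with the limit at the boundary.

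Two ingredients of the product are familiar. Factors of the form $e^{zX}e^{-zB}$ occur in work on quantum recovery maps [W15, SBT17], and Oliveira [O10] subtracts a compensator from each summand.

## 2. The proof

**Proof of Theorem 1.** Put $S=\sum_kX_k$ and $B=\sum_kB_k$. For $z\in\mathbb C$ define

$$
F(z)=\big(e^{zX_n}e^{-zB_n}\big)\cdots\big(e^{zX_1}e^{-zB_1}\big)\,e^{zB},
\qquad
f(z)=\operatorname{tr}\big[e^{(1-z)S}F(z)\big]-\operatorname{tr}e^{S}.
$$

*Step 1: independence.* Let $\operatorname{Re}z=\frac12$, so that $(e^{zA})^*e^{zA}=e^A$ for Hermitian $A$. The factor $W_k=e^{zX_k}e^{-zB_k}$ satisfies

$$
\mathbb E\,W_k^*W_k=e^{-\bar zB_k}\,\big(\mathbb E\,e^{X_k}\big)\,e^{-zB_k}\preceq I .
$$

Hence $\mathbb E\|W_kM\|_F^2\le\|M\|_F^2$ for every fixed matrix $M$. Integrating out $X_n,\dots,X_1$ in turn gives

$$
\mathbb E\|F(z)\|_F^2\le\|e^{zB}\|_F^2=\operatorname{tr}e^B. \tag{1}
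$$

*Step 2: the contour shift.* Fix the values of the $X_k$. Since $F(0)=I$ and $F'(0)=S$, the entire function $f$ has $f(0)=f'(0)=0$. So $f(z)/\sin^2\pi z$ is holomorphic on a neighbourhood of the strip $0\le\operatorname{Re}z\le\frac12$.

On this strip $f$ is bounded, because $e^{iyA}$ is unitary for Hermitian $A$ and real $y$. Also $|\sin\pi(x+iy)|\ge|\sinh\pi y|$, so the quotient decays exponentially as $|y|\to\infty$, uniformly in $x$. By Cauchy's theorem, its integrals along the two edges of the strip agree:

$$
\int_{\mathbb R}\frac{f(\frac12+iy)}{\cosh^2\pi y}\,dy=-\int_{\mathbb R}\frac{f(iy)}{\sinh^2\pi y}\,dy. \tag{2}
$$

*Step 3: the two edges.* Expanding $\|P^*-Q\|_F^2\ge0$ gives $2\operatorname{Re}\operatorname{tr}PQ\le\|P\|_F^2+\|Q\|_F^2$. We use this once on each edge.

- If $\operatorname{Re}z=0$, then $U=e^{-zS}F(z)$ is unitary. Taking $P=e^{S/2}$ and $Q=e^{S/2}U$ gives $\operatorname{Re}f(z)\le0$.
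- If $\operatorname{Re}z=\frac12$, take $P=e^{(1-z)S}$ and $Q=F(z)$. Since $\|P\|_F^2=\operatorname{tr}e^S$, we get $2\operatorname{Re}f(z)\le\|F(z)\|_F^2-\operatorname{tr}e^S$.

By the first bound, both sides of (2) have nonnegative real part. Insert the second bound on the left and use $\int_{\mathbb R}\cosh^{-2}(\pi y)\,dy=2/\pi$. This gives

$$
\operatorname{tr}e^S\le\frac\pi2\int_{\mathbb R}\frac{\|F(\frac12+iy)\|_F^2}{\cosh^2\pi y}\,dy. \tag{3}
$$

Take expectations, exchange them with the integral (the integrand is nonnegative), and apply (1). ∎

**Proof of Theorem 2.** Let $\theta>0$ and suppose $\mathbb E\,e^{\theta X_k}\preceq e^{B_k}$ for each $k$. Since $e^{\theta\lambda_{\max}(S)}\le\operatorname{tr}e^{\theta S}$, Markov's inequality and Theorem 1 give

$$
\mathbb P\{\lambda_{\max}(S)\ge t\}\le e^{-\theta t}\,\mathbb E\operatorname{tr}e^{\theta S}\le e^{-\theta t}\operatorname{tr}\exp\Big(\sum_kB_k\Big). \tag{4}
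$$

Take $B_k=\log\mathbb E\,e^{\theta X_k}$ and then the infimum over $\theta$. ∎

This completes the proof of the main theorem. The remaining sections compare it with earlier proofs and record consequences.

## 3. What the proof uses

The case of Cauchy's theorem in Step 2 is just the fundamental theorem of calculus. The function $h(z)=f(z)/\sin^2\pi z$ satisfies $\partial_xh=-i\,\partial_yh$, so

$$
\frac{d}{dx}\int_{-T}^{T}h(x+iy)\,dy=-i\big[h(x+iT)-h(x-iT)\big].
$$

The right side tends to $0$ as $T\to\infty$, uniformly for $0\le x\le\frac12$. Integrating over $x$ gives (2).

Steps 2 and 3 hold for each outcome separately. Unbounded summands therefore need no truncation, and no integrability is assumed beyond that of $e^{X_k}$.

The table lists what each route to Theorem 2 must establish, beyond the spectral theorem and elementary probability.

| Route | Ingredients |
|---|---|
| [T12a] with [T12b], [Ef09] | Klein's inequality; a variational formula for the trace; partial maximization; left and right multiplication operators; operator convexity; the operator Jensen inequality; operator perspectives |
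| [T12a] with [T12b], [R06] | The first four items above; an integral representation of relative entropy; joint convexity of the resolvent forms in that representation |
| [T12a] with [Ep73] | Logarithms of non-Hermitian matrices and the location of their spectra; the representation theory of Herglotz functions |
| Step 1 with [SBT17] | Hirschman's strengthened three-lines theorem; Hölder's inequality and interpolation for Schatten norms; the Lie–Trotter formula |
| Section 2 | One scalar contour shift; $\lVert P^*-Q\rVert_F^2\ge0$ |

The longer routes prove other valuable results along the way. For example, [SBT17] treats all Schatten norms and keeps a logarithm inside the integral. The tail bound needs none of this.

## 4. The user-friendly inequalities

To apply the master bound, [T12a] uses operator monotonicity and operator concavity of the logarithm, and monotonicity of the trace exponential. Its Hoeffding bound also uses Golden–Thompson. Because Theorem 1 allows arbitrary upper bounds $e^{B_k}$, we can omit all four.

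We show this for the two general corollaries and the six headline inequalities of [T12a]. The scalar estimates are classical. The starting point is the following consequence of (4): for $\theta>0$,

$$
\mathbb E\,e^{\theta X_k}\preceq e^{B_k}\ \text{ for all }k
\quad\Longrightarrow\quad
\mathbb P\{\lambda_{\max}(S)\ge t\}\le d\,\exp\Big(-\theta t+\lambda_{\max}\Big(\sum_kB_k\Big)\Big). \tag{5}
$$

**Adapted sequences.** Independence was used only in Step 1. Suppose instead that $(X_k)$ is adapted to a filtration $(\mathcal F_k)$ and that $\mathbb E[e^{X_k}\mid\mathcal F_{k-1}]\preceq e^{B_k}$, with $B_k$ fixed. Then $\mathbb E[\|W_kM\|_F^2\mid\mathcal F_{k-1}]\le\|M\|_F^2$ for $\mathcal F_{k-1}$-measurable $M$, so (1) still holds. Thus Theorem 1 and (5) hold with conditional expectations in their hypotheses.

We will use the fact that a scalar inequality valid on the spectrum of a Hermitian matrix holds for that matrix in the semidefinite order. For example, $I+A\preceq e^A$. We assume $\sigma^2>0$ where it appears, and scale so that $R=1$ in the proofs. Endpoint values of $t$ and $\delta$ are trivial or follow by limits.

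**The general corollaries** ([T12a, Corollaries 3.7 and 3.9]). The first is (5) with $B_k=g(\theta)A_k$, where $g(\theta)\ge0$ and the $A_k$ are fixed.

For the second, let $M_k=\mathbb E\,e^{\theta X_k}$ and $c=\lambda_{\max}(\frac1n\sum_kM_k)$. Since $x\le c\,e^{x/c-1}$, we may take $B_k=(\log c-1)I+M_k/c$. Then $\lambda_{\max}(\sum_kB_k)=n\log c$, so

$$
\mathbb P\{\lambda_{\max}(S)\ge t\}\le d\,e^{-\theta t}c^{\,n}.
$$

**Chernoff** ([T12a, Theorem 1.1]). Suppose the $X_k$ are independent and $0\preceq X_k\preceq RI$. Let $\mu_{\min}$ and $\mu_{\max}$ be the extreme eigenvalues of $\mathbb ES$. Then

$$
\mathbb P\{\lambda_{\max}(S)\ge(1+\delta)\mu_{\max}\}\le d\Big[\frac{e^{\delta}}{(1+\delta)^{1+\delta}}\Big]^{\mu_{\max}/R}\qquad(\delta\ge0),
$$

$$
\mathbb P\{\lambda_{\min}(S)\le(1-\delta)\mu_{\min}\}\le d\Big[\frac{e^{-\delta}}{(1-\delta)^{1-\delta}}\Big]^{\mu_{\min}/R}\qquad(0\le\delta\le1).
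$$

*Proof.* For real $s$ and $x\in[0,1]$, convexity gives $e^{sx}\le1+(e^s-1)x$. Hence $\mathbb E\,e^{sX_k}\preceq\exp((e^s-1)\mathbb EX_k)$. Apply (5) to $(X_k)$ with $\theta=\log(1+\delta)$, and to $(-X_k)$ with $\theta=-\log(1-\delta)$. ∎

**Gaussian and Rademacher series** ([T12a, Theorem 1.2]). Let $X_k=\xi_kA_k$, with $A_k$ fixed and Hermitian and $\xi_k$ independent standard normal or Rademacher variables. Put $\sigma^2=\|\sum_kA_k^2\|$. Then for $t\ge0$,

$$
\mathbb P\{\lambda_{\max}(S)\ge t\}\le d\,e^{-t^2/(2\sigma^2)}.
$$

*Proof.* The scalar bound $\mathbb E\,e^{\theta\xi_ka}\le e^{\theta^2a^2/2}$ allows $B_k=\theta^2A_k^2/2$. Take $\theta=t/\sigma^2$. ∎

**Hoeffding and Azuma** ([T12a, Theorems 1.3 and 7.1]). Suppose $(X_k)$ is adapted, $\mathbb E[X_k\mid\mathcal F_{k-1}]=0$, and $X_k^2\preceq A_k^2$ with $A_k$ fixed and Hermitian. Put $\sigma^2=\|\sum_kA_k^2\|$. Then for $t\ge0$,

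$$
\mathbb P\{\lambda_{\max}(S)\ge t\}\le d\,e^{-t^2/(2\sigma^2)}.
$$

The original has $8\sigma^2$ in place of $2\sigma^2$. The improvement is known [M+14, H+20]. As in [H+20], we use a scalar inequality of Delyon [D09].

*Proof.* Let $q(x)=1+x+x^2/3$, which is positive. The function $\log q(x)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/(9q(x))$. Hence $e^{x-x^2/6}\le q(x)$ on $\mathbb R$. So $Y_k=\theta X_k-\theta^2X_k^2/6$ satisfies

$$
\mathbb E[e^{Y_k}\mid\mathcal F_{k-1}]\preceq I+\theta^2A_k^2/3\preceq e^{\theta^2A_k^2/3}.
$$

If $\lambda_{\max}(S)\ge t$, then $\lambda_{\max}(\sum_kY_k)\ge\theta t-\theta^2\sigma^2/6$. By (5), applied to $(Y_k)$ with parameter $1$, this event has probability at most $d\exp(-\theta t+\theta^2\sigma^2/2)$. Take $\theta=t/\sigma^2$. ∎

**Bernstein** ([T12a, Theorem 1.4]). Suppose the $X_k$ are independent, $\mathbb EX_k=0$, and $X_k\preceq RI$. Put $\sigma^2=\|\sum_k\mathbb EX_k^2\|$. Then for $t\ge0$,

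$$
\mathbb P\{\lambda_{\max}(S)\ge t\}\le d\exp\Big(\frac{-t^2/2}{\sigma^2+Rt/3}\Big).
$$

*Proof.* For $x\le1$ and $0<\theta<3$,

$$
e^{\theta x}-1-\theta x=\theta^2x^2\int_0^1(1-s)e^{s\theta x}\,ds\le(e^\theta-1-\theta)\,x^2\le\frac{\theta^2/2}{1-\theta/3}\,x^2 .
$$

The last step uses $p!\ge2\cdot3^{p-2}$ for $p\ge2$. So (5) applies with $B_k=\frac{\theta^2/2}{1-\theta/3}\,\mathbb EX_k^2$. Take $\theta=t/(\sigma^2+t/3)$. ∎

**Rectangular matrices** ([T12a, Theorems 1.5 and 1.6]). Replace each $d_1\times d_2$ summand $Z$ by the Hermitian matrix $\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix}$. This map is real-linear. The image has largest eigenvalue $\|Z\|$ and square $\operatorname{diag}(ZZ^*,Z^*Z)$.

The series bound, and the Bernstein bound for centred summands with $\|Z_k\|\le R$, therefore hold for $\|\sum_kZ_k\|$ with

$$
d=d_1+d_2,\qquad \sigma^2=\max\Big\{\Big\|\sum_k\mathbb EZ_kZ_k^*\Big\|,\ \Big\|\sum_k\mathbb EZ_k^*Z_k\Big\|\Big\}.
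$$

## 5. Two by-products

**Lieb's theorem.** Let $H$ be Hermitian, and let $A$ be a random positive definite matrix taking two values. Apply Theorem 1 with $X_1=B_1=H$, $X_2=\log A$ and $B_2=\log\mathbb EA$. This gives

$$
\mathbb E\operatorname{tr}\exp(H+\log A)\le\operatorname{tr}\exp(H+\log\mathbb EA),
$$

which is exactly the concavity that [T12a] takes as its input.

**The exact gap.** Take $B_k=\log\mathbb E\,e^{X_k}$, so that (1) is an equality, and put $D(z)=F(z)-e^{zS}$. Keeping the two squares discarded in Step 3 gives

$$
2\operatorname{Re}f(z)=
\begin{cases}
-\|e^{S/2}D(z)\|_F^2, & \operatorname{Re}z=0,\\[2pt]
\|F(z)\|_F^2-\operatorname{tr}e^S-\|D(z)\|_F^2, & \operatorname{Re}z=\tfrac12 .
\end{cases}
$$

Substitute these into (2) and take expectations:

$$
\operatorname{tr}e^{B}-\mathbb E\operatorname{tr}e^{S}
=\frac\pi2\,\mathbb E\int_{\mathbb R}\left(\frac{\|D(\frac12+iy)\|_F^2}{\cosh^2\pi y}+\frac{\|e^{S/2}D(iy)\|_F^2}{\sinh^2\pi y}\right)dy .
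$$

This is the counterpart for Tropp's inequality of Yang's entropy identity [Y26]. Since $D$ is entire, equality holds in the subadditivity rule if and only if, almost surely, $F(z)=e^{zS}$ for all $z$. In particular it holds when all the matrices commute.

## References

- [AW02] R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, *IEEE Trans. Inform. Theory* 48 (2002), 569–579.
- [D09] B. Delyon, Exponential inequalities for sums of weakly dependent variables, *Electron. J. Probab.* 14 (2009).
- [Ef09] E. G. Effros, A matrix convexity approach to some celebrated quantum inequalities, *Proc. Natl. Acad. Sci. USA* 106 (2009), 1006–1008.
- [Ep73] H. Epstein, Remarks on two theorems of E. Lieb, *Comm. Math. Phys.* 31 (1973), 317–325.
- [G+18] A. Garg, Y. T. Lee, Z. Song and N. Srivastava, A matrix expander Chernoff bound, STOC 2018; arXiv:1704.03864.
- [H+20] S. R. Howard, A. Ramdas, J. McAuliffe and J. Sekhon, Time-uniform Chernoff bounds via nonnegative supermartingales, *Probab. Surveys* 17 (2020).
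- [L73] E. H. Lieb, Convex trace functions and the Wigner–Yanase–Dyson conjecture, *Adv. Math.* 11 (1973), 267–288.
- [M+14] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell and J. A. Tropp, Matrix concentration inequalities via the method of exchangeable pairs, *Ann. Probab.* 42 (2014), 906–945.
- [O10] R. I. Oliveira, Sums of random Hermitian matrices and an inequality by Rudelson, *Electron. Commun. Probab.* 15 (2010), 203–212.
- [R06] M. B. Ruskai, Another short and elementary proof of strong subadditivity of quantum entropy, arXiv:quant-ph/0604206.
- [SBT17] D. Sutter, M. Berta and M. Tomamichel, Multivariate trace inequalities, *Comm. Math. Phys.* 352 (2017); arXiv:1604.03023.
- [T12a] J. A. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012), 389–434; arXiv:1004.4389.
- [T12b] J. A. Tropp, From joint convexity of quantum relative entropy to a concavity theorem of Lieb, *Proc. Amer. Math. Soc.* 140 (2012), 1757–1760.
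- [T15] J. A. Tropp, *An Introduction to Matrix Concentration Inequalities*, arXiv:1501.01571.
- [T26] J. A. Tropp, Applied random matrix theory, arXiv:2604.27119.
- [W15] M. M. Wilde, Recoverability in quantum information theory, *Proc. R. Soc. A* 471 (2015).
- [Y26] T.-H. Yang, Quantum data processing equality, arXiv:2609.33815.
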